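\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
\newtheorem{Claim}{Claim}[Thm]

\newcommand{\HP}{\mathrm{HP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\rs}{{\upharpoonright}}

\title{Separating the homogeneity and injectivity principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all implications between Fuchino's Homogeneity and Injectivity
Principles at $\aleph_2$ and their finite-dimensional fragments. In
particular, $\HP_k$ does not imply $\HP_{k+1}$ for any $k\ge2$, and $\HP$
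does not imply even the two-dimensional Injectivity Principle. This answers
two problems posed in 1997. The separating models are ccc extensions with
the same projective theory as the Cohen model.
\end{abstract}

\section{Introduction}

I.~Juh\'asz, L.~Soukup and Z.~Szentmikl\'ossy \cite{JSS} isolated a group of
combinatorial principles which hold when Cohen reals are added to a model of
$\CH$. S.~Fuchino \cite{F} strengthened them to the Homogeneity Principle
$\HP$ and the Injectivity Principle $\IP$, which concern all definable
relations and functions on the reals. He asked whether the fragment $\HP_2$
for pairs already implies the fragments $\HP_k$, $k\ge3$, or even $\HP$, and
whether either of $\HP$ and $\IP$ implies the other. J.~Brendle and Fuchino
\cite{BF} showed that $\IP(\kappa,\kappa)$ implies $\HP(\kappa)$, and that
$\IP(\aleph_2,\aleph_2)$ does not imply $\IP(\aleph_2,\aleph_1)$. The
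side-by-side products studied in these papers give the Injectivity Principle
in all dimensions at once, so they do not settle the remaining questions.

We answer these questions by showing that the dimensions at which the
principles break down can be prescribed freely, subject only to the easy
implications of Lemma~\ref{easy}. In the next theorem all principles are
taken at $\aleph_2$, and the index $\omega$ denotes the full principle.

\begin{Thm}\label{main}
Assume $\CH$ and $2^{\aleph_1}=\aleph_2$. Let $1\le a\le b\le c\le\omega$ and
$c\ge2$. There is a ccc partial ordering which forces
$2^{\aleph_0}=\aleph_2$ and, for all $1\le k\le\omega$,
\[
\IP_k(\aleph_1)\Leftrightarrow k\le a,\qquad
\IP_k(\aleph_2)\Leftrightarrow k\le b,\qquad
\HP_k\Leftrightarrow k\le c .
\]
\end{Thm}

The closest earlier result is that of M.~Golshani and S.~Shelah \cite{GS},
who separated the finite-dimensional fragments of the principle
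$C^s(\kappa)$ of \cite{JSS}. That principle concerns intersections of sets
of integers. Here all projective relations have to be controlled, including
those on reals which code infinitely many members of the counterexample in
the next dimension.

In section~\ref{coding} we code a hypergraph and two trees by Cohen reals.
The forcing is modeled on Hechler's forcing for almost disjoint families
\cite{H}; see \cite{KS} for related ways of realizing colorings by reals. It
is semi-Cohen in the sense of \cite{BJZ}, and this makes projective
statements depend only on countable pieces of the coded structure. In
sections~\ref{negHP} and \ref{negIP} we obtain Borel counterexamples in the
prescribed dimensions. In section~\ref{boxes} we refine the
isomorphism-of-names argument of \cite{JSS} and \cite{F} to show that there
are no definable counterexamples in lower dimensions.

\section{Preliminaries}

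As in \cite{F}, $(X)^k$ is the set of injective $k$-tuples from $X$, and
$(X_0,\dots,X_{k-1})$ is the set of injective tuples in
$X_0\times\dots\times X_{k-1}$. \emph{Definable} means first order definable
with parameters over $(\mathcal H(\aleph_1),\in)$. For relations on reals,
this is the same as definable in second order arithmetic from one real
parameter. All stationary sets are subsets of $\omega_2$. Our forcing
terminology follows \cite{K}.

Let $f:\omega_2\to\Pw$ and $1\le k<\omega$. For $A\subseteq(\Pw)^k$ consider
the alternatives:
\begin{itemize}
\item[(h0)] there is a stationary $D$ with $(f``D)^k\subseteq A$;
\item[(h1)] there are stationary $D_0,\dots,D_{k-1}$ with
$(f``D_0,\dots,f``D_{k-1})\cap A=\emptyset$.
\end{itemize}
For $g:(\Pw)^k\to\Pw$ and $\lambda\in\{\aleph_1,\aleph_2\}$ consider:
\begin{itemize}
\item[(i0)] there is a stationary $D$ with $|g``(f``D)^k|<\lambda$;
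\item[(i1)] there are stationary $D_0,\dots,D_{k-1}$ such that
$g(\bar x)\ne g(\bar y)$ whenever
$\bar x,\bar y\in(f``D_0,\dots,f``D_{k-1})$ differ in every coordinate.
\end{itemize}
$\HP_k$ asserts that (h0) or (h1) holds for every $f$ and every definable
$A$. $\IP_k(\lambda)$ asserts that (i0) or (i1) holds for every $f$ and every
definable $g$. In $\HP_\omega$ and $\IP_\omega(\lambda)$, the definable
object is given on tuples of all positive lengths. The assertion is then
that one $D$ witnesses the first alternative for all $k$, or else the second
alternative holds for some $k$. These are the principles $\HP(\aleph_2)$ and
$\IP(\aleph_2,\lambda)$ of \cite{F} and \cite{BF}.

The following lemma is essentially contained in those two papers.

\begin{Lemma}\label{easy}
Let $1\le l\le k\le\omega$.
\begin{itemize}
\item[(1)] Each of the three principles with index $k$ implies the same
principle with index $l$.
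\item[(2)] $\IP_k(\aleph_1)$ implies $\IP_k(\aleph_2)$, and
$\IP_k(\aleph_2)$ implies $\HP_k$.
\item[(3)] $\IP_1(\aleph_1)$ holds.
\end{itemize}
\end{Lemma}

\begin{proof}
If $f$ is constant on a stationary set, that set verifies all the principles
for $f$. So assume that all fibers of $f$ are nonstationary. Then $f``D$ has
size $\aleph_2$ for every stationary $D$.

(1): If $k$ is finite, add $k-l$ dummy coordinates. If $k=\omega$, let $A$
contain all tuples of the other lengths, or let $g$ be constant on them.

(2): The first implication is clear. For the second, given $A$, let
$g(\bar x)=\emptyset$ for $\bar x\in A$, and let $g(\bar x)$ be a nonempty
real coding $\bar x$ otherwise. Under (i0), at most $\aleph_1$ tuples from
$f``D$ are outside $A$. Removing the fibers of their entries from $D$ gives
(h0). Under (i1), either (h1) already holds for the sets $D_j$, or some
$\bar x\in(f``D_0,\dots,f``D_{k-1})$ is in $A$. In the latter case, removing
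the fiber of $x_j$ from each $D_j$ gives (h1).

(3): By Fodor's lemma, $g\circ f$ is constant or injective on a stationary
set.
\end{proof}

\emph{From now on the ground model $V$ satisfies $\CH$ and
$2^{\aleph_1}=\aleph_2$.} We use the stationary $\Delta$-system lemma in the
following form. Let $\X$ be enumerated in type $\omega_2$, and let
$\X_\alpha$ consist of its first $\alpha$ elements.

\begin{Lemma}\label{delta}
Let $E$ be stationary and $d_\alpha\subseteq\X$ for $\alpha\in E$. Suppose
that the $d_\alpha$ are finite, or that they are countable and all members
of $E$ have cofinality $\omega_1$. Then there are $r$ and a stationary
$E'\subseteq E$ such that $d_\alpha\cap\X_\alpha=r$ for $\alpha\in E'$, and
$d_\alpha\subseteq\X_\beta$ for $\alpha<\beta$ in $E'$.
\end{Lemma}

\begin{proof}
By Fodor's lemma, one $\X_\eta$ includes $d_\alpha\cap\X_\alpha$ for
stationarily many $\alpha$. By $\CH$, it has at most $\aleph_1$ countable
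subsets. This gives the first requirement, and the second holds on a club.
\end{proof}

Next we construct the hypergraph, by a diagonalization of the kind used in
\cite{EHR}. Fix injections $\rho_\eta:\eta\to\omega_1$ for $\eta<\omega_2$.

\begin{Lemma}\label{graph}
For $3\le n<\omega$ there are $\E\subseteq[\omega_2]^n$ and
$h:\E\to\omega_1$ such that:
\begin{itemize}
\item[(e1)] distinct members of $\E$ with the same maximum have no other
common element, and have different values of $h$;
\item[(e2)] if $F\in\E$ and $\xi<\eta<\max F$ are in $F$, then
$h(F)\le\rho_\eta(\xi)$;
\item[(e3)] every subset of $\omega_2$ of size $\aleph_2$ includes a member
of $\E$.
\end{itemize}
\end{Lemma}

\begin{proof}
List the subsets of $\omega_2$ of order type $\omega_1\cdot(n-1)$ as $Z_\nu$,
$\nu<\omega_2$. Consider $\gamma<\omega_2$ such that $Z_\nu\subseteq\gamma$
for some $\nu<\gamma$. List these sets $Z_\nu$ as $Y_i$, $i<\omega_1$,
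allowing repetitions.

By recursion on $i$, choose one element from each of the $n-1$ consecutive
blocks of type $\omega_1$ of $Y_i$, beginning with the highest block. Avoid
the elements used for $\gamma$ at earlier stages. Also avoid every $\xi$
such that $\rho_\eta(\xi)<i$ for an $\eta$ already chosen at stage $i$. Only
countably many elements are excluded each time. The chosen elements together
with $\gamma$ form a member $F$ of $\E$, and we put $h(F)=i$.

Clearly (e1) and (e2) hold. A set of size $\aleph_2$ includes some $Z_\nu$
and contains some $\gamma$ above both $\nu$ and $\sup Z_\nu$. This gives
(e3).
\end{proof}

Let $T_1={}^{<\omega_1}\omega$, and let $T_2$ be the tree of strictly
increasing sequences in $\omega_2$ of countable length. Their elements are
called \emph{nodes}, and $|s|$ is the length of $s$. A node \emph{lies on} a
sequence $v$ if it is a proper initial segment of $v$. For each limit
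$\alpha<\omega_2$, fix a strictly increasing sequence $v^2_\alpha$ of length
$\mathrm{cf}(\alpha)$ which is cofinal in $\alpha$.

\begin{Lemma}\label{trees}
There are distinct $v^1_\alpha\in{}^{\omega_1}\omega$, for limit
$\alpha<\omega_2$, such that the following holds for $\theta=1,2$. Let $E$ be
a stationary set of limit ordinals of one cofinality. Let $i$ be less than
the common length of the $v^\theta_\alpha$, $\alpha\in E$, and let
$Y\subseteq T_\theta$ have size less than $\aleph_\theta$. Then some
$s\in T_\theta\setminus Y$ with $|s|>i$ has infinitely many immediate
successors which lie on members of $\{v^\theta_\alpha:\alpha\in E\}$.
\end{Lemma}

\begin{proof}
For $\theta=1$ we construct a generalized Luzin set. Call $W\subseteq T_1$
dense if every node has an extension in $W$. List the dense sets as $W_\nu$,
$\nu<\omega_2$. By a recursion of length $\omega_1$, choose $v^1_\alpha$
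different from the earlier sequences so that a member of each $W_\nu$,
$\nu<\alpha$, lies on it. Given $E$, the set of nodes which lie on no
$v^1_\alpha$ with $\alpha\in E$ cannot be dense. So there is a node all of
whose extensions lie on such sequences. Any sufficiently long extension
serves as $s$.

For $\theta=2$, let $\eta<\omega_2$ be above all values of members of $Y$.
For $\alpha\in E$ above $\eta$, choose a node on $v^2_\alpha$ which has length
greater than $i$ and takes a value above $\eta$. Its range is bounded below
$\alpha$. By Fodor's lemma and $\CH$, the same node $s_0$ is chosen for all
$\alpha$ in a stationary $E'\subseteq E$.

Let $U$ consist of the extensions of $s_0$ which lie on some $v^2_\alpha$
with $\alpha\in E'$. Suppose that every member of $U$ has only finitely many
immediate successors in $U$. By induction, using $\CH$ at limits, each level
of $U$ has size at most $\aleph_1$. Then $|U|\le\aleph_1$, so the values of
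its members are bounded in $\omega_2$. This is impossible, since $v^2_\alpha$
is cofinal in $\alpha$. Hence some $s\in U$ is as required.
\end{proof}

\section{Coding by Cohen reals}\label{coding}

Fix $a,b,c$ as in Theorem~\ref{main}. Let $\X$ be the disjoint union of the
following sets:
\begin{itemize}
\item a set of $\aleph_2$ \emph{free points};
\item if $c<\omega$, a copy of $\omega_2$, whose elements are \emph{edge
points}; it carries $\E$ and $h$ from Lemma~\ref{graph} for $n=c+1$, and the
members of $\E$ are called \emph{edges};
\item if $a<\omega$, the nodes of $T_1$ and the \emph{tree points}
$v^1_\alpha$; this tree has \emph{arity} $a+1$;
\item if $b<\omega$, the nodes of $T_2$ and the tree points $v^2_\alpha$;
this tree has arity $b+1$.
\end{itemize}
Enumerate $\X$ in type $\omega_2$. For a node $s$, let $n(s)\ge2$ be the arity
of its tree. A \emph{link} is a triple $(v,s,t)$ where $v$ is a tree point,
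$s$ is a node of the same tree lying on $v$, and $t=v\rs(|s|+1)$. Note that
$t$ lies on $v$ as well.

We call the elements of ${}^{<\omega}2$ \emph{words}, and identify sets of
words with subsets of $\omega$. A condition $p\in P$ consists of a finite set
$\supp(p)\subseteq\X$, a number $\ell_p<\omega$ called its \emph{height}, and
the following data:
\begin{itemize}
\item for each point $v\in\supp(p)$, a set
$x^p_v\subseteq{}^{<\ell_p}2$;
\item for each node $s\in\supp(p)$, a number $\pi^p_s<n(s)$, a word $z^p_s$ of
length $\ell_p$, and a function $y^p_s:{}^{<\ell_p}2\to n(s)$.
\end{itemize}
We put $q\le p$ if $\supp(q)\supseteq\supp(p)$ and $\ell_q\ge\ell_p$, the data
of $q$ restricted to $\supp(p)$ and to height $\ell_p$ are those of $p$, and
the following hold for every word $w$ with $\ell_p\le|w|<\ell_q$:
\begin{itemize}
\item[(p1)] there is no edge $F\subseteq\supp(p)$ with
$w\in\bigcap_{v\in F}x^q_v$;
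\item[(p2)] if $(v,s,t)$ is a link in $\supp(p)$, $w\in x^q_v$, and $w$ is not
an initial segment of $z^q_s$, then $y^q_s(w)\ne\pi^q_t$.
\end{itemize}
This relation is transitive. We can always enlarge the support, and we can
raise the height by adding no words to any $x_v$. So a generic filter $G$
determines sets of words $x_v$, numbers $\pi_s$, and sequences
$z_s\in{}^\omega2$. By density, the $x_v$ are pairwise distinct, and so are
the $z_s$.

Finitely many conditions of equal height which agree on the common parts of
their supports have their union as a common extension. Hence $P$ is ccc by
the $\Delta$-system lemma. It has size $\aleph_2$ and forces
$2^{\aleph_0}=\aleph_2$. We also use that every club of $V[G]$ includes a club
of $V$.

A set $d\subseteq\X$ is \emph{closed} if for every node $s$:
\begin{itemize}
\item[(c1)] if $s\in d$ and $(v,s,t)$ is a link with $v\in d$, then $t\in d$;
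\item[(c2)] if $s\notin d$, then fewer than $n(s)$ nodes $t$ occur in links
$(v,s,t)$ with $v\in d$.
\end{itemize}
The intersection of two closed sets is closed. Let
$P_d=\{p\in P:\supp(p)\subseteq d\}$ and $G_d=G\cap P_d$. The restriction
$p\rs d$ has support $\supp(p)\cap d$ and the same height as $p$.

An \emph{isomorphism} of closed sets is a bijection which preserves edges,
links and the kind of each element (including the tree it belongs to), in
both directions. It induces an isomorphism of the corresponding partial
orderings, and hence acts on names.

Let $\omega<i<\omega_1$ be a limit ordinal. A countable $d\subseteq\X$ has
\emph{level $i$} if:
\begin{itemize}
\item[(l1)] all nodes in $d$ have length less than $i$, and $d$ contains every
node of length less than $i$ which lies on a point of $d$;
\item[(l2)] no node of length at least $i$ lies on two points of $d$;
\item[(l3)] an edge $F$ with $\max F\in d$ is included in $d$ whenever
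$h(F)<i$ or $|F\cap d|\ge2$;
\item[(l4)] $\rho_\eta(\xi)<i$ for all edge points $\xi<\eta$ in $d$.
\end{itemize}

\begin{Lemma}\label{level}
A set of level $i$ is closed. For every $\alpha<\omega_2$, every countable
subset of $\X$ is included in a set $d$ of some level such that
\begin{itemize}
\item[(l5)] if a node outside $\X_\alpha$ lies on a point $v\in d$, then some
node in $d\setminus\X_\alpha$ lies on $v$.
\end{itemize}
\end{Lemma}

\begin{proof}
Condition (c1) follows from (l1), and (c2) follows from (l1) and (l2).

For the second assertion, repeat the following step $\omega$ times. Choose a
countable ordinal above $\omega$ and all previous choices. Take it also above
the lengths of the present nodes, the lengths of the nodes lying on two
present points, and the values of $\rho$ on present edge points. Add the
elements demanded by (l1) and (l3) for this ordinal, and add witnesses for
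(l5). By (e1), only countably many elements are added. Let $d$ be the union
of these sets and $i$ the supremum of the chosen ordinals.
\end{proof}

In particular, every real of $V[G]$ has a $P_d$-name for some countable
closed $d$, which may be taken to include any given countable set.

Let $d$ be closed, $p\in P$, and $q\le p\rs d$ in $P_d$. Define $p*_dq$ to be
the following condition of height $\ell_q$ with support
$\supp(p)\cup\supp(q)$. On $\supp(q)$ it agrees with $q$. The points of
$\supp(p)\setminus d$ receive no new words. For a node
$s\in\supp(p)\setminus d$, extend $z^p_s$ by zeros. On each new word, let
$y_s$ take the least value different from $\pi^p_t$ for all links $(v,s,t)$ in
$\supp(p)$ with $v\in d$. Such a value exists by (c2).

\begin{Lemma}\label{amalgam}
The condition $p*_dq$ extends both $p$ and $q$. Its data outside $d$ depend
only on $p$, $d$ and $\ell_q$. In particular, $P_d$ is a regular subordering
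of $P$.
\end{Lemma}

\begin{proof}
Only (p1) and (p2) for $p$ need checking. Edges inside $d$ are taken care of
by $q\le p\rs d$. Every other edge in $\supp(p)$ has a point which receives no
new words.

Consider a link $(v,s,t)$ in $\supp(p)$. If $v\notin d$, then $v$ receives no
new words. If $v,s\in d$, then $t\in d$ by (c1), and we use $q\le p\rs d$. If
$v\in d$ and $s\notin d$, we use the choice of $y_s$.
\end{proof}

For a formula $\varphi$ of second order arithmetic, let $\varphi^*(\bar x)$ be
the statement that $\Fn(\omega_1,2)$ forces $\varphi(\bar x)$.

\begin{Lemma}\label{absolute}
If $d$ is countable and closed, and $\bar x$ is a tuple of reals in $V[G_d]$,
then
\[
V[G]\models\varphi(\bar x)\quad\Leftrightarrow\quad
V[G_d]\models\varphi^*(\bar x).
\]
\end{Lemma}

\begin{proof}
The product of a countable forcing with $\Fn(\omega_1,2)$ is equivalent to
$\Fn(\omega_1,2)$. Together with homogeneity, this shows that
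$\varphi^*(\bar x)$ keeps its truth value in extensions by countable forcing.
Homogeneity also shows that $*$ commutes with connectives and number
quantifiers. We argue by induction on $\varphi$, for all $d$ at once. Only
the case $\varphi=\exists y\,\psi(\bar x,y)$ remains.

Suppose $V[G]\models\psi(\bar x,y)$. Take a countable closed $e\supseteq d$
with $y\in V[G_e]$. By the induction hypothesis, $\psi^*(\bar x,y)$ holds in
$V[G_e]$, and hence so does $\varphi^*(\bar x)$. Since $P_e$ is countable,
$\varphi^*(\bar x)$ holds in $V[G_d]$.

Conversely, suppose $V[G_d]\models\varphi^*(\bar x)$. An
$\Fn(\omega_1,2)$-name for a witness uses only countably many coordinates.
Hence every extension of $V[G_d]$ by one Cohen real satisfies
$\exists y\,\psi^*(\bar x,y)$. If $v\notin d$ is a free point, then
$e=d\cup\{v\}$ is closed and $V[G_e]$ is such an extension. Now apply the
induction hypothesis to $e$.
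\end{proof}

Taking $d=\emptyset$, we see that $V[G]$ satisfies the same projective
statements about ground model reals as a Cohen model.

\begin{Lemma}\label{intersection}
If $d$ and $e$ are countable and closed, then every real in
$V[G_d]\cap V[G_e]$ belongs to $V[G_{d\cap e}]$.
\end{Lemma}

\begin{proof}
Put $R=d\cap e$. Suppose that $p\in G$ forces
$\dot y=\dot y'\notin V[\dot G_R]$, where $\dot y$ is a $P_d$-name and
$\dot y'$ is a $P_e$-name for a subset of $\omega$. Consider the conditions
$q\le p\rs d$ in $P_d$ with $q\rs R\in G_R$. Two of them, say $q_0$ and $q_1$,
give opposite answers to some question ``$m\in\dot y$''. Otherwise the value
of $\dot y$ could be computed in $V[G_R]$.

Choose $q^*\in G_R$ below $q_0\rs R$ and $q_1\rs R$, and put
\[
p_j=p*_d(q_j*_Rq^*)\qquad(j=0,1).
\]
These conditions have the same height, and both restrict to $q^*$ on $R$. By
Lemma~\ref{amalgam} they also agree outside $d$. Thus $p_0\rs e=p_1\rs e$.
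Extend this restriction to a $p^*\in P_e$ which decides ``$m\in\dot y'$''.
One of $p_0*_ep^*$ and $p_1*_ep^*$ then forces $\dot y\ne\dot y'$. This is a
contradiction, since both extend $p$.
\end{proof}

\section{Failure of the Homogeneity Principle}\label{negHP}

\begin{Thm}\label{failHP}
If $c<\omega$, then $P$ forces $\neg\HP_{c+1}$.
\end{Thm}

\begin{proof}
Put $n=c+1\ge3$. In $V[G]$, let $f(\alpha)=x_\alpha$, where $\alpha$ is
regarded as an edge point. Let $A$ be the Borel set of injective $n$-tuples
with infinite intersection.

If $F$ is an edge, then $\bigcap_{\alpha\in F}x_\alpha$ is finite by (p1). If
$F$ is an $n$-element set of edge points which is not an edge, we can always
add a new word to exactly the points of $F$. So in this case the intersection
is infinite.

To refute (h0), suppose that $p$ forces $\dot D$ to be stationary. For
stationarily many $\alpha$ there is $p_\alpha\le p$ forcing
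$\alpha\in\dot D$. By Lemma~\ref{delta}, we may assume that the $p_\alpha$
have equal height and agree on the common parts of their supports. By (e3),
the set of these $\alpha$ includes an edge $F$. The union of the $p_\alpha$,
$\alpha\in F$, forces $F\subseteq\dot D$. Thus every stationary set in $V[G]$
includes an edge.

To refute (h1), let $D_0,\dots,D_{n-1}$ be stationary. Choose
\[
\alpha'_0<\alpha_0<\alpha_1<\dots<\alpha_{n-1}
\]
with $\alpha'_0\in D_0$ and $\alpha_j\in D_j$. By (e1), the sets
$\{\alpha_0,\alpha_1,\dots,\alpha_{n-1}\}$ and
$\{\alpha'_0,\alpha_1,\dots,\alpha_{n-1}\}$ are not both edges. So one of them
gives a tuple in $A$.
\end{proof}

The same argument refutes the principle $C^s(\aleph_2)$ of \cite{JSS}. Use
the matrix $\langle x_\alpha\setminus m:\alpha<\omega_2,\,m<\omega\rangle$ and
the set of constant sequences of length $c+1$.

\section{Failure of the Injectivity Principle}\label{negIP}

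\begin{Thm}\label{failIP}
If $a<\omega$, then $P$ forces $\neg\IP_{a+1}(\aleph_1)$. If $b<\omega$, then
$P$ forces $\neg\IP_{b+1}(\aleph_2)$.
\end{Thm}

\begin{proof}
Let $\theta=1$ for the first assertion and $\theta=2$ for the second. Let $n$
be the arity of $T_\theta$, and write $v_\alpha$ for $v^\theta_\alpha$. In
$V[G]$, put $f(\alpha)=x_{v_\alpha}$ for limit $\alpha$, and
$f(\alpha)=\emptyset$ otherwise. We may assume that all stationary sets
considered below consist of limit ordinals.

For $z\in{}^\omega2$, let $B(z)$ be the set of its finite initial segments.
Define $g(x_0,\dots,x_{n-1})=B(z)$ if $\bigcap_jx_j$ is infinite and almost
included in $B(z)$. If there is no such $z$, let the value be $\emptyset$.
This is a Borel function.

Say that $(\alpha_0,\dots,\alpha_{n-1})$ is \emph{separated at $s$} if there
are links $(v_{\alpha_j},s,t_j)$, $j<n$, such that the numbers $\pi_{t_j}$ are
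pairwise distinct.

\begin{Claim}\label{value}
If $\bar\alpha$ is separated at $s$, then $g(f(\bar\alpha))=B(z_s)$. If an
injective $\bar\alpha$ is separated at no node, then
$g(f(\bar\alpha))=\emptyset$.
\end{Claim}

\begin{proof}
There is at most one node at which the $v_{\alpha_j}$ take $n$ different
immediate successors. Let $p$ be a condition whose support contains the
$v_{\alpha_j}$, and also this node and these successors if they exist. Then
$p$ decides whether and where $\bar\alpha$ is separated.

Try to add a word $w$ of length $\ell_p$ to exactly the points
$v_{\alpha_j}$. At a node $s'\in\supp(p)$ where $\bar\alpha$ is not separated,
(p2) excludes fewer than $n$ values of $y_{s'}(w)$, so it can be satisfied. If
$\bar\alpha$ is separated nowhere, we can therefore add all words of length
$\ell_p$ at once. By density, $\bigcap_jf(\alpha_j)$ is then almost included
in no $B(z)$.

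If $\bar\alpha$ is separated at $s$, we can add the word $z^p_s$, so the
intersection is infinite. A word of length at least $\ell_p$ outside $B(z_s)$
cannot belong to it, since (p2) would exclude all $n$ values of $y_s$ at that
word.
\end{proof}

We show that (i1) fails. Let $D_0,\dots,D_{n-1}$ be stationary in $V[G]$. Call
$\alpha\in D_j$ \emph{typical} if every node on $v_\alpha$ lies on $v_\beta$
for stationarily many $\beta\in D_j$. For each $\eta<\omega_2$, at most
$\aleph_1$ nodes have range included in $\eta$. For $\alpha>\omega$, each node
on $v_\alpha$ has range bounded below $\alpha$. So a diagonal intersection
shows that all but nonstationarily many $\alpha\in D_j$ are typical.

Choose two tuples of typical elements in $D_0\times\dots\times D_{n-1}$, with
$2n$ distinct entries. If neither is separated, both give the value
$\emptyset$. Otherwise one of them, say $\bar\alpha$, is separated at some
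$s$, with successors $t_j$. Choose $\beta_j\in D_j\setminus\{\alpha_j\}$ such
that $t_j$ lies on $v_{\beta_j}$. Then $\bar\beta$ is separated at $s$ too, and
gives the same value as $\bar\alpha$. In either case (i1) fails.

Suppose now that $p$ forces $\dot D$ to witness (i0) for
$\lambda=\aleph_\theta$. The $z_s$ are distinct and $P$ is ccc. So by
Claim~\ref{value}, after extending $p$, we find $Y\in V$ of size less than
$\aleph_\theta$ such that $p$ forces every node at which a tuple from
$\dot D$ is separated to be in $Y$.

Choose a stationary $E$ and conditions $p_\alpha\le p$ forcing
$\alpha\in\dot D$, for $\alpha\in E$. By thinning out $E$ we arrange that:
\begin{itemize}
\item all members of $E$ have the same cofinality;
\item the $p_\alpha$ have equal height, their supports form a
$\Delta$-system, and they agree on the root;
\item for one $i$ below the common length of the $v_\alpha$, every node in
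$\supp(p_\alpha)$ which lies on $v_\alpha$ has length at most $i$.
\end{itemize}
Lemma~\ref{trees} gives $s\notin Y$ with $|s|>i$ and links
$(v_{\alpha_m},s,t_m)$, $m<\omega$, where $\alpha_m\in E$ and the $t_m$ are
distinct.

Since $t_m\notin\supp(p_{\alpha_m})$, the node $t_m$ is not in the root. So it
belongs to at most one of the supports. As the supports are finite, we can
recursively select $n$ indices $m$ so that no selected $t_m$ is in a selected
support. Take the union of the selected conditions, and extend it by giving
the selected $t_m$ distinct numbers $\pi_{t_m}$. This condition forces that a
tuple from $\dot D$ is separated at $s\notin Y$, a contradiction.
\end{proof}

\section{Stationary boxes}\label{boxes}

It remains to prove the positive half of Theorem~\ref{main}.

\begin{Thm}\label{positive}
$P$ forces $\HP_c$, $\IP_b(\aleph_2)$ and $\IP_a(\aleph_1)$.
\end{Thm}

We prepare for the proof with two lemmas. Let $\dot f$ be a name for a
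function from $\omega_2$ to $\Pw$, and let $\dot u$ be a nice name for a real
parameter. For each $\alpha<\omega_2$ of cofinality $\omega_1$, use
Lemma~\ref{level} to choose an infinite set $d_\alpha$ of some level
$i_\alpha$ satisfying (l5) for $\alpha$. We choose it so that $\dot u$ is a
$P_{d_\alpha}$-name and $\dot f(\alpha)$ is forced to equal a nice
$P_{d_\alpha}$-name $\dot f_\alpha$. Enumerate $d_\alpha$ in type $\omega$, and
let $\sigma_{\alpha\beta}:d_\alpha\to d_\beta$ be the bijection which matches
the enumerations.

By Lemma~\ref{delta} and $\CH$, there are $i$, $r$ and a stationary set $S$ of
such ordinals with the following properties for $\alpha,\beta\in S$:
\begin{itemize}
\item $i_\alpha=i$ and $d_\alpha\cap\X_\alpha=r$;
\item $d_\alpha\cap d_\beta=r$ if $\alpha\ne\beta$;
\item $\sigma_{\alpha\beta}$ is an isomorphism which fixes $r$ pointwise and
sends $\dot f_\alpha$ to $\dot f_\beta$.
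\end{itemize}
In particular, $r$ is closed and $\dot u$ is a $P_r$-name.

For a partial function $\tau$ from $\omega$ to the nodes, let $S_\tau$ be the
set of $\beta\in S$ such that, for each $m\in\mathrm{dom}(\tau)$, the $m$th
element of $d_\beta$ is a tree point on which $\tau(m)$ lies. Put
\[
S^*=\{\alpha\in S:\ S_\tau\text{ is stationary whenever }
\mathrm{rng}(\tau)\subseteq\X_\alpha\text{ and }\alpha\in S_\tau\}.
\]
For each $\eta$, at most $\aleph_1$ functions $\tau$ have range in $\X_\eta$.
Since the members of $S$ have cofinality $\omega_1$, a diagonal intersection
shows that $S\setminus S^*$ is nonstationary. Note that $S^*$ does not depend
on a dimension.

\begin{Lemma}\label{structure}
Let $1\le k<\omega$, $k\le c$ and $\bar\alpha\in(S^*)^k$. There are a
countable closed $R\supseteq r$ and stationary sets $S_j\subseteq S$ with
$\alpha_j\in S_j$, for $j<k$, such that $R\cap d_\beta=r$ for all $\beta\in S$
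and the following hold. For $\bar\beta\in(S_0,\dots,S_{k-1})$, put
\[
e(\bar\beta)=R\cup\bigcup_{j<k}d_{\beta_j}.
\]
\begin{itemize}
\item[(1)] $e(\bar\beta)$ is closed, and
$\mathrm{id}_R\cup\bigcup_j\sigma_{\alpha_j\beta_j}$ is an isomorphism from
$e(\bar\alpha)$ to $e(\bar\beta)$.
\item[(2)] Every edge or link in $e(\bar\beta)$ is in one of the sets
$R\cup d_{\beta_j}$.
\item[(3)] If $k\le b$, then $R\subseteq r\cup T_1$. If $k\le a$, then $R=r$
and all $S_j$ equal $S$.
\end{itemize}
\end{Lemma}

\begin{proof}
Call a tree \emph{active} if its arity is at most $k$. Call a point
$v\in d_{\alpha_j}\setminus r$ \emph{inner} if it belongs to an active tree,
has length $\omega_1$, and all nodes on it are in $\X_{\alpha_j}$. Choose a
countable limit ordinal $i'>i$ such that no node of length $i'$ lies on two
points of $\bigcup_jd_{\alpha_j}$.

Let $R$ consist of $r$ and all nodes of length less than $i'$ which lie on
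inner points. Let $\tau_j$ send the index of each inner point
$v\in d_{\alpha_j}$ to $v\rs i'$, and put $S_j=S_{\tau_j}$. Then
$\alpha_j\in S_j$, and $S_j$ is stationary because $\alpha_j\in S^*$.
Assertion (3) is immediate.

The nodes of length less than $i$ on an inner point of $d_{\alpha_j}$ belong
to $d_{\alpha_j}\cap\X_{\alpha_j}=r$. So $R\setminus r$ consists of nodes of
length at least $i$, and it is disjoint from every $d_\beta$. Fix
$\bar\beta\in(S_0,\dots,S_{k-1})$. The map in (1) is then a bijection which
preserves kinds.

\begin{Claim}\label{inner}
Suppose that $v'\in d_{\beta_j}\setminus r$ is a point of an active tree and
has length $\omega_1$, and that its nodes of length less than $i$ are in $r$.
Then $v=\sigma_{\beta_j\alpha_j}(v')$ is inner and $v\rs i'=v'\rs i'$.
\end{Claim}

\begin{proof}
The isomorphism preserves links and fixes $r$. So the nodes of $d_{\alpha_j}$
on $v$ are exactly the nodes of length less than $i$ on $v'$. As $i>\omega$,
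the point $v$ has length $\omega_1$. These nodes are in
$r\subseteq\X_{\alpha_j}$, so $v$ is inner by (l5). The last assertion follows
from $\beta_j\in S_{\tau_j}$.
\end{proof}

\emph{Edges.} An edge $F\subseteq e(\bar\beta)$ has $c+1>k$ points, so two of
them belong to the same $d_{\beta_j}$. If one of the two is $\max F$, then
$F\subseteq d_{\beta_j}$ by (l3). Otherwise $h(F)<i$ by (e2) and (l4). Then, by
(l3), $F$ is included in any $d_{\beta_l}$ which contains $\max F$. This proves
(2) for edges. The same holds for $\bar\alpha$, so the map in (1) preserves
edges in both directions.

\emph{Links.} Let $(v',s,t)$ be a link with $v'\in d_{\beta_j}$ and
$s\in e(\bar\beta)$. If $|s|<i$, the whole link is in $d_{\beta_j}$ by (l1).

Otherwise $s\in R\setminus r$, so $s$ lies on an inner point $v''$ of some
$d_{\alpha_l}$. By (l2) for $d_{\alpha_l}$, we have $v'\notin r$. The nodes of
length less than $i$ on $v'$ lie on $v''$, so they are in $r$. By
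Claim~\ref{inner}, $v=\sigma_{\beta_j\alpha_j}(v')$ is inner and
$v\rs i'=v'\rs i'$. Hence $t\in R$, and $(v,s,t)$ is a link.

This proves (c1) for $e(\bar\beta)$ and (2) for links. It also shows that the
inverse of the map in (1) preserves links. Applying the same argument to
$\bar\alpha$, we see that the point of any link in $e(\bar\alpha)$ with
$|s|\ge i$ is inner. Since $\beta_j\in S_{\tau_j}$, the map itself therefore
preserves links as well.

\emph{Condition} (c2). Suppose that $s\notin e(\bar\beta)$ lies on a point of
$e(\bar\beta)$. Then $|s|\ge i$. By (l2), $s$ lies on at most $k$ points of
$e(\bar\beta)$. This suffices if its tree is not active.

If the tree is active, we show that $s$ lies on only one point. Suppose that
it lies on two. By (l2), they belong to $d_{\beta_j}\setminus r$ and
$d_{\beta_l}\setminus r$ for some $j\ne l$. Their common nodes of length less
than $i$ are in $d_{\beta_j}\cap d_{\beta_l}=r$. By Claim~\ref{inner}, they
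agree up to $i'$ with two distinct inner points. If $|s|<i'$, this gives
$s\in R$. If $|s|\ge i'$, it contradicts the choice of $i'$.

Finally, $R=e(\bar\beta)\cap e(\bar\beta')$ whenever $\bar\beta$ and
$\bar\beta'$ have no entry in common. So $R$ is closed.
\end{proof}

In the situation of Lemma~\ref{structure}, let $q_{\bar\beta}$ denote the
image of $q\in P_{e(\bar\alpha)}$ under the isomorphism in (1).

\begin{Lemma}\label{box}
If $q\in G_{e(\bar\alpha)}$, then in $V[G]$ there are pairwise disjoint
stationary sets $D_j\subseteq S_j$ such that $q_{\bar\beta}\in G$ for all
$\bar\beta\in D_0\times\dots\times D_{k-1}$.
\end{Lemma}

\begin{proof}
For $\beta\in S_j$, let $q^j_\beta$ be the image of $q\rs(R\cup d_{\alpha_j})$
under $\mathrm{id}_R\cup\sigma_{\alpha_j\beta}$. We claim that $q\rs R$ forces
$\{\beta\in S_j:q^j_\beta\in\dot G\}$ to be stationary.

Let $p\le q\rs R$, and let $C\in V$ be a club. Choose a countable closed
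$d\supseteq R\cup\supp(p)$. The sets $d_\beta\setminus r$ are pairwise
disjoint, so there is $\beta\in S_j\cap C$ with $d_\beta\cap d=r$. Then
$q^j_\beta\rs d=q\rs R$. Hence $q^j_\beta*_dp$ is a common extension of $p$ and
$q^j_\beta$. This proves the claim.

In $V[G]$, shrink these $k$ stationary sets to pairwise disjoint stationary
sets $D_j$. For $\bar\beta\in D_0\times\dots\times D_{k-1}$, take a condition
in $G$ below all the $q^j_{\beta_j}$. By Lemma~\ref{structure}(2), every
instance of (p1) or (p2) for $q_{\bar\beta}$ is an instance for one of the
$q^j_{\beta_j}$. So this condition extends $q_{\bar\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Work in $V[G]$. Let $f$ be given, together with a relation or function
definable from a real $u$. Carry out the preparation above for names of $f$
and $u$. The set $S^*$ remains stationary. In each part below, $k$ is the
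index of the principle if that index is finite, and otherwise $k$ ranges over
all positive integers.

\emph{The principle $\HP_c$.} Suppose that $S^*$ does not witness (h0) for
$A$. Then $f(\bar\alpha)\notin A$ for some $\bar\alpha\in(S^*)^k$. Let
$\varphi(\bar x,u)$ express $\bar x\notin A$, and apply Lemma~\ref{structure}
to $\bar\alpha$. By Lemma~\ref{absolute}, some $q\in G_{e(\bar\alpha)}$ forces
$\varphi^*(\dot f_{\alpha_0},\dots,\dot f_{\alpha_{k-1}},\dot u)$ in
$P_{e(\bar\alpha)}$.

Take the sets $D_j$ from Lemma~\ref{box}. For $\bar\beta$ in their product,
$q_{\bar\beta}\in G$ forces the corresponding statement in
$P_{e(\bar\beta)}$. By Lemma~\ref{absolute} again, $f(\bar\beta)\notin A$. So
(h1) holds.

\emph{The principles $\IP_b(\aleph_2)$ and $\IP_a(\aleph_1)$.} Choose a
formula $\psi$ such that $g(\bar x)=\{m:\psi(m,\bar x,u)\}$. Use this formula
to define $g$ on noninjective tuples too. In the situation of
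Lemma~\ref{structure}, let $\dot g_{\bar\beta}$ be a $P_{e(\bar\beta)}$-name
for
\[
\{m:\psi^*(m,\dot f_{\beta_0},\dots,\dot f_{\beta_{k-1}},\dot u)\}.
\]
By Lemma~\ref{absolute}, its value is $g(f(\bar\beta))$. In particular, this
real belongs to $V[G_{e(\bar\beta)}]$. The isomorphism of
Lemma~\ref{structure} sends $\dot g_{\bar\alpha}$ to a name forced to equal
$\dot g_{\bar\beta}$. For each $\bar\alpha\in(S^*)^k$, let $R(\bar\alpha)$ be
the set $R$ given by that lemma.

\emph{Case 1: $g(f(\bar\alpha))\notin V[G_R]$ for some $\bar\alpha$, where
$R=R(\bar\alpha)$.} Choose $q\in G_{e(\bar\alpha)}$ forcing this, and take the
sets $D_j$ from Lemma~\ref{box}. The isomorphisms fix $R$, so
\[
g(f(\bar\beta))\in V[G_{e(\bar\beta)}]\setminus V[G_R]
\qquad\text{for all }\bar\beta\in D_0\times\dots\times D_{k-1}.
\]
Suppose that $\bar\beta$ and $\bar\beta'$ are in this product, and that
$f(\bar\beta)$ and $f(\bar\beta')$ differ in every coordinate. Since the $D_j$
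are disjoint, $\bar\beta$ and $\bar\beta'$ have no entry in common. Thus
$e(\bar\beta)\cap e(\bar\beta')=R$. Lemma~\ref{intersection} gives
$g(f(\bar\beta))\ne g(f(\bar\beta'))$. So (i1) holds.

\emph{Case 2: $g(f(\bar\alpha))\in V[G_{R(\bar\alpha)}]$ for all
$\bar\alpha$.} We show that $S^*$ witnesses (i0).

For $\IP_b(\aleph_2)$ we have $k\le b$. Each $R(\bar\alpha)$ is then a
countable subset of $r\cup T_1$ in $V$. By $\CH$, there are at most $\aleph_1$
such sets, and each $V[G_{R(\bar\alpha)}]$ has $\aleph_1$ reals. Hence
$|g``(f``S^*)^k|\le\aleph_1$.

For $\IP_a(\aleph_1)$ we have $k\le a$, so $R(\bar\alpha)=r$ for all
$\bar\alpha$. Fix one $\bar\alpha\in(S^*)^k$. In $V$, choose a maximal
antichain of $P_{e(\bar\alpha)}$ such that each member $q$ either forces
$\dot g_{\bar\alpha}\notin V[\dot G_r]$, or forces
$\dot g_{\bar\alpha}=\dot y_q$ for some $P_r$-name $\dot y_q$. This antichain
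is countable.

By Lemma~\ref{structure}(1) and (3), we can transfer it to every
$\bar\beta\in(S^*)^k$ by an isomorphism which fixes all the names $\dot y_q$.
The member of the transferred antichain which lies in $G$ must be of the
second kind. Therefore $g(f(\bar\beta))$ is the value of one of the countably
many names $\dot y_q$. Hence $|g``(f``S^*)^k|\le\aleph_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Theorems~\ref{failHP}, \ref{failIP} and \ref{positive} with
Lemma~\ref{easy}(1).
\end{proof}

The omitted case $a=b=c=1$ holds under Martin's axiom with
$2^{\aleph_0}=\aleph_2$, since $\HP_2$ implies $\mathfrak b=\aleph_1$
\cite[\S3]{F}.

In \cite{F}, $\HP$ and $\IP$ without parameters assert $\HP(\kappa)$ and
$\IP(\kappa,\kappa)$, respectively, for all regular $\kappa\ge\aleph_2$. The
instances with $\kappa>2^{\aleph_0}$ hold in $\ZFC$. So in our models only
$\kappa=\aleph_2$ matters.

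\begin{Cor}
Each of the following is consistent relative to $\ZFC$, together with
$2^{\aleph_0}=\aleph_2$:
\begin{itemize}
\item[(a)] $\HP_k+\IP_k(\aleph_1)+\neg\HP_{k+1}+\neg C^s(\aleph_2)$, for any
given $2\le k<\omega$;
\item[(b)] $\HP+\neg\IP_2(\aleph_2)$, and hence $\HP+\neg\IP$;
\item[(c)] $\IP+\neg\IP_2(\aleph_1)$.
\end{itemize}
\end{Cor}

\begin{proof}
Take $(a,b,c)$ to be $(k,k,k)$, $(1,1,\omega)$ and $(1,\omega,\omega)$,
respectively.
\end{proof}

\begin{Cor}
If $\ZFC$ is consistent, then the only provable implications from one to
another of the principles $\IP_k(\aleph_1)$, $\IP_k(\aleph_2)$ and $\HP_k$,
$2\le k\le\omega$, are those which follow from Lemma~\ref{easy}.
\end{Cor}

\begin{proof}
In the models for $(k,k,k)$, $(1,k,k)$ and $(1,1,k)$, the principles which
hold are exactly those derived by Lemma~\ref{easy} from $\IP_k(\aleph_1)$,
$\IP_k(\aleph_2)$ and $\HP_k$, respectively.
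\end{proof}

Our construction makes a principle fail only by making it fail in a finite
dimension. It therefore leaves the following question open.

\begin{Problem}
Does the conjunction of all $\HP_k$, $k<\omega$, imply $\HP_\omega$? Does the
corresponding implication hold for the Injectivity Principles?
\end{Problem}

\end{document}
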